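\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A (Regularity)}
\newtheorem*{ThmB}{Theorem B (Compactness)}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\bY}{{\bar Y}}
\newcommand{\hrel}{\mathbf{h}_{\mathrm{rel}}}
\newcommand{\habs}{\mathbf{h}_{\mathrm{abs}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Seiberg-Witten Equations with Lagrangian Boundary Conditions:\\
Regularity and Compactness by Finite Differences}
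\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Nguyen's regularity and compactness theorems for the Seiberg-Witten equations on $\R\times Y$. Here $Y$ is a compact $3$-manifold with boundary, and the boundary value of each time slice is required to extend to a monopole on a second $3$-manifold $Y'$. We attach these monopoles to the slices. The boundary condition then disappears, leaving one equation with a quadratic nonlinearity on the closed manifold $Y\cup Y'$. A single $L^2$ estimate, applied to finite differences in time, yields smoothness. Both theorems are obtained in their original range $p>4$ from classical linear elliptic theory.
\end{abstract}

\tableofcontents

\section{Introduction}

The monopole Floer homology of a closed $3$-manifold $Y$ is built from solutions of the Seiberg-Witten equations on $\R\times Y$ \cite{KM}. If $Y$ has a boundary $\Sigma$, these equations need a boundary condition. For instantons, Wehrheim \cite{We1} and Salamon and Wehrheim \cite{SaWe} required the restriction to each $\{t\}\times\Sigma$ to lie in a Lagrangian submanifold of the space of connections on $\Sigma$. Nguyen \cite{N1,N2} carried this idea to Seiberg-Witten theory, taking for the Lagrangian the boundary values of monopoles on another manifold $Y'$ bounded by $\Sigma$. The main theorems of \cite{N2} say that $W^{1,p}$ solutions, $p>4$, are smooth modulo gauge, and that bounded sequences of solutions have smoothly convergent subsequences.

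The proof in \cite{N2}, which is the only one we know, is long. The Lagrangian is infinite dimensional even modulo gauge, and the boundary condition is nonlocal along $\Sigma$ but pointwise in time. Starting from the charts constructed in \cite{N1}, Nguyen shows that paths in the Lagrangian form manifolds in anisotropic Besov topologies. He then proves Fredholm estimates in these topologies and alternates them with Wehrheim's theory of Banach space valued Cauchy-Riemann equations \cite{We}. A nonlinear interpolation theorem and a resolvent estimate for nonlocal boundary problems are supplied by the thesis \cite{N0}.

We prove the same two theorems without using any result of \cite{N0,N1,N2}. In particular, we never need to know that the Lagrangian is a manifold. Apart from the basic identities of Seiberg-Witten theory, we assume only the textbook facts listed in Appendix \ref{AppE}. The Fredholm theorem of \cite{N2} for the linearized problem is a separate statement, which we neither use nor reprove.

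\bigskip\noindent\textit{Basic Setup and Main Results}\medskip

Let $\bY=Y\cup_\Sigma Y'$ be a closed oriented Riemannian $3$-manifold with a $\mathrm{spin}^c$ structure, divided by a nonempty surface $\Sigma$. (Metrics that are only continuous across $\Sigma$ are treated in Remark \ref{RemMetric}.) Write $\mathfrak s'$ for the $\mathrm{spin}^c$ structure on $Y'$. We take $Y'$ to be connected and make the assumption of \cite{N2}:
\begin{equation}\label{hyp}
c_1(\mathfrak s')\ \text{is not torsion,}\qquad\text{or}\qquad H^1(Y',\Sigma;\Z)=0 .
\end{equation}
Nothing changes if $Y'$ has several components, each meeting $\Sigma$ and satisfying \eqref{hyp}.

Fix a smooth $\mathrm{spin}^c$ connection $B_0$ on $\bY$. A configuration is a pair $x=(b,\phi)$, where $B=B_0+b$ is a connection, $b$ is an imaginary $1$-form, and $\phi$ is a spinor. A map $g$ to $S^1$ acts by $g^*x=(b-g^{-1}dg,g\phi)$. With the conventions of \cite{KM}, put
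\[
SW_3(x)=\Big(\tfrac12{*F_{B^t}}+q(\phi),\ D_B\phi\Big),\qquad q(\phi)=\rho^{-1}(\phi\phi^*)_0 .
\]
A \emph{monopole} is a zero of $SW_3$. On $\R\times Y$ we write $A=B_0+b(t)+\xi(t)\,dt$ and $\Phi=\phi(t)$. The Seiberg-Witten equations are
\begin{equation}\label{SW4}
(\partial_tb-d\xi,\ \partial_t\phi+\xi\phi)+SW_3(x)=0 .
\end{equation}

Let $rx$ be the boundary value of $x$, consisting of the pullback of $b$ to $\Sigma$ and the restriction of $\phi$. The \emph{monopole Lagrangian} is
\[
\cL=\{rc:\ c\text{ is a smooth monopole on }Y'\}.
\]
Let $\cL^{1-2/p,p}$ be its closure in the Besov space $B^{1-2/p}_{p,p}(\Sigma)$. The boundary condition is
\begin{equation}\label{BC}
rx(t)\in\cL^{1-2/p,p}\qquad\text{for all }t\in\R .
\end{equation}
We call $\cL$ \emph{fully gauge-invariant} if it is preserved by the restriction to $\Sigma$ of every smooth map $Y\to S^1$. The following are Theorems A and B of \cite{N2}.

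\begin{ThmA}
Let $p>4$. For every solution $(A,\Phi)\in W^{1,p}_\loc(\R\times Y)$ of \eqref{SW4} and \eqref{BC}, there is $f\in W^{2,p}_\loc(\R\times Y;i\R)$ such that $(e^f)^*(A,\Phi)$ is smooth up to the boundary.
\end{ThmA}

\begin{ThmB}
Let $p>4$ and let $\cL$ be fully gauge-invariant. Let $(A_n,\Phi_n)\in W^{1,p}_\loc(\R\times Y)$ be solutions of \eqref{SW4} and \eqref{BC} for which $F_{A_n}$, $\nabla_{A_n}\Phi_n$ and $\Phi_n$ are bounded in $L^p$ on each compact subset of $\R\times Y$. Then there are gauge transformations $g_n\in W^{2,p}_\loc$ such that a subsequence of $g_n^*(A_n,\Phi_n)$ converges in $C^\infty$ on each compact subset of $\R\times Y$.
\end{ThmB}

The versions on $S^1\times Y$ follow as well; see Remark \ref{RemPeriodic}. From now on we fix $p>4$ and set $\beta=1-4/p$. Let $\bL$ be the closure of $\cL$ in $C^\beta(\Sigma)$. Since $B^{1-2/p}_{p,p}(\Sigma)$ embeds in $C^\beta(\Sigma)$ \cite[Section 2.7.1]{Tr}, condition \eqref{BC} implies
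\begin{equation}\label{BCw}
rx(t)\in\bL\qquad\text{for all }t\in\R .
\end{equation}
We only use \eqref{BCw}, so Besov spaces will not appear again.

\bigskip\noindent\textit{Geometric Origins}\medskip

Suppose $\xi=0$. For each $t$, extend $x(t)$ over $Y'$ by a monopole with the same boundary value. If $\chi$ is the characteristic function of $Y$, the extended configuration satisfies
\begin{equation}\label{glued}
\chi\,\partial_tx+SW_3(x)=0\qquad\text{on }\R\times\bY
\end{equation}
in the sense of distributions. This is the gradient flow of the Chern-Simons-Dirac functional of the closed manifold $\bY$, for an $L^2$ metric that gives no weight to $Y'$. The Lagrangian property of $\cL$ is replaced by the symmetry of the Hessian on $\bY$.

There are precedents for such an equation. Fukaya \cite{F} studied instantons for a metric that degenerates on part of a $4$-manifold, and the mixed equation of Daemi, Fukaya and Lipyanskiy \cite{DFL} couples two different equations along a seam. The eddy current model of electromagnetism likewise has a time derivative whose coefficient vanishes on a subregion \cite{PPTW}.

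\bigskip\noindent\textit{Summary of the Analysis}\medskip

The monopoles on $Y'$ can be chosen H\"older continuous in time, with some exponent $\alpha>0$. Next, the linearization of \eqref{glued} satisfies an $L^2$ estimate that loses no time derivative on $Y'$ and gains half of one on $Y$. We apply it to the time difference of $x$ of order $2k$ and step $h$. By the discrete Leibniz rule, every cross term in the nonlinearity has one factor of order at least $k$ and another of order at least $1$. Doubling the order of the difference therefore gains a factor $h^\alpha$, and repeating this gives smoothness in time. Smoothness in space then follows from elliptic regularity on each slice.

Several ingredients are adapted from earlier work. Lemmas \ref{LemHolder} and \ref{LemUC} and Proposition \ref{PropLift} are weak forms of, or are closely related to, the theorem of \cite{N1} that monopoles in Coulomb gauge form a covering space of $\cL$. We prove directly the little that we need. Unique continuation in a radial gauge follows the ideas of \cite[Section 7]{KM}, with a Carleman estimate of the kind found in \cite{AN,BMW}. Combining the Fourier transform in time with symmetry, and controlling harmonic forms by a lattice of gauge transformations, are both done in \cite{N2}. Using the Gauss law in temporal gauge is classical (see \cite{EM}), as is iterating a fixed gain for finite differences (see \cite[Section 5.3]{CC}).

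\bigskip\noindent\textsl{Outline:} In Section \ref{SecPaths} we lift paths in $\bL$ to paths of monopoles. Section \ref{SecLinear} contains the linear estimates on $\bY$. In Section \ref{SecMain} we fix a gauge and prove one a priori estimate, from which both theorems follow. Appendix \ref{AppE} states the standard facts (E1)--(E5), and Appendix \ref{AppC} proves the Carleman estimate.

\bigskip\noindent\textbf{Notation.} We write $\ip{\cdot}{\cdot}_N$ and $\|\cdot\|_N$ for the real $L^2$ inner product and norm on $N$, and $H^j=W^{j,2}$. An equation holds \emph{inside} $Y'$ if it holds in the sense of distributions on the interior. Constants may always depend on $p$ and on the fixed geometric data.

\section{Paths of Monopoles}\label{SecPaths}

Write
\[
SW_3(x)=SW_3(0)+Dx+Q(x,x),\qquad D=*d\oplus D_{B_0},\qquad Q(x,x)=(q(\phi),\rho(b)\phi),
\]
with $Q$ symmetric and bilinear over $\R$. We also write $D\phi$ for $D_{B_0}\phi$. Pointwise, $Q(x,x)$ is the gradient of the cubic function $\frac12(\rho(b)\phi,\phi)$. So $(Q(x,y),z)$ is symmetric in all three arguments, and the Hessian
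\[
\cH_c=D+2Q(c,\cdot)
\]
is formally self-adjoint. Green's formula reads
\begin{equation}\label{Green}
\ip{Du}{v}_Y-\ip{u}{Dv}_Y=\omega(ru,rv),\qquad
\ip{Du}{v}_{Y'}-\ip{u}{Dv}_{Y'}=-\omega(ru,rv).
\end{equation}
Up to sign, $\omega$ is the symplectic form of \cite{N2}. We need only that it is bounded on $L^2(\Sigma)$.

\subsection{H\"older Bounds}

Let $\cM$ be the closure in $C^0(Y')$ of the set of smooth monopoles with $d^*b=0$. Passing to the limit in \eqref{Green}, we obtain for $c\in\cM$ and $v\in H^1(Y')$
\begin{equation}\label{weak}
\ip{c}{Dv}_{Y'}+\ip{SW_3(0)+Q(c,c)}{v}_{Y'}=\omega(rc,rv).
\end{equation}
Subtracting two such identities gives, for $c,c'\in\cM$,
\begin{equation}\label{twopoint}
\ip{w}{\cH_{c+w/2}\,v}_{Y'}=\omega(rw,rv),\qquad w=c'-c .
\end{equation}

Let $\gamma\in(0,\beta]$ be the exponent in (E3), and put $\cM_R=\{c\in\cM:\|c\|_{C^\gamma}\le R\}$. This set is compact in $C^0$. Let $\Gamma$ be the group of smooth maps $g:Y'\to S^1$ with $g|_\Sigma=1$ and $d^*(g^{-1}dg)=0$. It acts on $\cM$ and preserves boundary values. The map $g\mapsto g^{-1}dg$ identifies $\Gamma$ with the full lattice $2\pi iH^1(Y',\Sigma;\Z)$ in the space $\hrel=\hrel(Y')$ of (E1).

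\begin{Lemma}\label{LemHolder}
For every $M$ there is an $R$ such that each $u\in\bL$ with $\|u\|_{C^\beta}\le M$ is the boundary value of some $c\in\cM_R$.
\end{Lemma}

\begin{proof}
By approximation and the compactness of $\cM_R$, we may assume that $u=rc$ for a smooth monopole $c=(b,\phi)$. Solving a Dirichlet problem gives a gauge transformation, equal to $1$ on $\Sigma$, after which $d^*b=0$. Using $\Gamma$, we arrange that the projection of $b$ to $\hrel$ is bounded by a fixed constant.

The Weitzenb\"ock formula gives the usual inequality
$d^*d|\phi|^2\le-\frac12\mathrm{scal}\,|\phi|^2-|\phi|^4$.
By the maximum principle, $\sup|\phi|$ is bounded in terms of $M$. The curvature equation then bounds $\sup|db|$.

Use (E2) to write $b=a+d\eta$, where $d^*a=0$, the normal part of $a$ vanishes, and $\int\eta=0$. By (E1),
\[
\|a\|_{C^\beta}\le C\|a\|_{W^{1,p}}\le C(\|db\|_{L^p}+\|b\|_{Y'}).
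\]
The function $\eta$ is harmonic and satisfies $\|\eta\|_{H^1}\le C\|b\|_{Y'}$. Its differential along $\Sigma$ is the pullback of $b-a$. So (E3)(a) gives
\[
\|b\|_{C^\beta}\le C(\|db\|_{L^p}+\|u\|_{C^\beta}+\|b\|_{Y'}).
\]
The last term is also bounded in terms of $M$. Otherwise this estimate would give a sequence of forms $b/\|b\|_{Y'}$ converging uniformly to a nonzero limit that is closed, coclosed, has zero tangential part, and is orthogonal to $\hrel$. This contradicts (E1).

Finally, $D\phi=-\rho(b)\phi$ is bounded. Apply $D$ once more, and put the first order terms in divergence form. In a local trivialization, each real component $\varphi$ of $\phi$ then satisfies an equation $d^*d\varphi=d^*F+G$ with $F$ and $G$ bounded. By (E3)(b), $\phi$ is bounded in $C^\gamma$.
\end{proof}

\subsection{Unique Continuation}

The next lemma is the only place where \eqref{hyp} is used.

\begin{Lemma}\label{LemUC}
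Let $c=(b_c,\phi_c)\in\cM$.
\begin{enumerate}
\item[(i)] If $c'\in\cM$ and $rc'=rc$, then $g^*c'=c$ for some $g\in\Gamma$.
\item[(ii)] If $w=(b,\phi)\in L^2(Y')$ satisfies $d^*b=0$ inside $Y'$ and $\ip{w}{\cH_cv}_{Y'}=0$ for all $v\in H^1(Y')$, then $w=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We treat both cases together, putting $w=(b,\phi)=c'-c$ in case (i). Extend all configurations by zero to $\bY$. By \eqref{twopoint} or by hypothesis, $\cH_mw=0$ on $\bY$, where $m=c+w/2$ in case (i) and $m=c$ in case (ii). As $m$ is bounded,
\begin{equation}\label{ineq}
|db|\le C|\phi|,\qquad |D\phi|\le C|w| .
\end{equation}

Call an imaginary function $\eta$ on an open subset of $\bY$ \emph{admissible} if it vanishes outside $Y'$, and is locally Lipschitz in case (i) or locally $H^1$ in case (ii). Define
\[
w^\eta=(e^\eta)^*c'-c\quad\text{in case (i)},\qquad
w^\eta=w+(-d\eta,\eta\phi_c)\quad\text{in case (ii)}.
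\]
If $\eta$ is smooth and supported in the interior of $Y'$, gauge invariance shows that $w^\eta$ solves the same equation as $w$, with $m=c+w^\eta/2$ in case (i). By approximation in $H^1_\loc$, this holds for every admissible $\eta$. So $w^\eta$ satisfies \eqref{ineq} locally. We say that $w$ is \emph{trivial} on an open set if $w^\eta=0$ there for some admissible $\eta$.

Consider a tube $S\times(-\ell_0,\ell)\subset\bY$, where $S$ is a closed surface and the metric is $ds^2+g_s$. Suppose that the part $s>0$ lies in $Y'$ and that $w=0$ for $s<0$. We claim that $w$ is trivial on the tube. Put $\eta=\int_0^sb(\partial_s)\,ds$. Cartan's formula gives
\[
b-d\eta=\int_0^s\iota_{\partial_s}db\;ds .
\]
By \eqref{ineq}, the right side is bounded in case (i) and lies in $L^2$ in case (ii). So $\eta$ is admissible. The $1$-form part of $w^\eta$ has no $ds$ component, and Lemma \ref{LemTube} gives $w^\eta=0$.

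The claim applies first to a collar of $\Sigma$. Next, suppose that $w$ is trivial near an interior point $z$ of $Y'$. Cutting off the function involved, we may assume that $w=0$ near $z$. The claim, in polar coordinates, shows that $w$ is trivial on every embedded geodesic ball about $z$ in the interior of $Y'$. Since $Y'$ is connected, $w$ is trivial near every point. The same argument applies to $(0,\phi_c)$, with no change of gauge, because $|D\phi_c|\le C|\phi_c|$. It shows that $\phi_c$ vanishes either identically or on no open subset of $Y'$.

Suppose that $\phi_c\equiv0$. Then $\frac12F_{B_0^t}=-db_c$, so $c_1(\mathfrak s')$ is torsion, and $\hrel=0$ by \eqref{hyp}. Local triviality gives $\phi=0$, so $db=0$ on $\bY$. Hence $b\in\hrel$ by (E1), and $w=0$.

Suppose instead that $\phi_c$ vanishes on no open subset of $Y'$. Two local choices of $\eta$ differ by a locally constant function. Comparing spinors shows that this function has values in $2\pi i\Z$ in case (i), and is zero in case (ii). In case (i), the maps $e^\eta$ therefore patch to a Lipschitz map $g$ with $g|_\Sigma=1$ and $g^*c'=c$. Then $g^{-1}dg=b$ lies in $\hrel$ by (E1), so $g\in\Gamma$. In case (ii), the functions patch to $\eta\in H^1_0(Y')$ with $w=(d\eta,-\eta\phi_c)$. Since $d^*b=0$, we have $\|d\eta\|^2_{Y'}=\ip{b}{d\eta}_{Y'}=0$, and so $w=0$.
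\end{proof}

\begin{Lemma}\label{LemL2}
For every $R$ there is a $C$ such that, for all $c\in\cM_R$ and all $w=(b,\phi)\in L^2(Y')$ with $d^*b=0$ inside $Y'$,
\[
\|w\|_{Y'}\le C\sup\big\{|\ip{w}{\cH_cv}_{Y'}|:\ \|v\|_{H^1(Y')}\le1\big\}.
\]
\end{Lemma}

\begin{proof}
If not, there are $c_n$ and $w_n=(b_n,\phi_n)$ with $\|w_n\|_{Y'}=1$ for which the supremum tends to zero. We may assume that $c_n$ converges uniformly in $\cM_R$ and that $w_n$ converges weakly. The weak limit is zero by Lemma \ref{LemUC}(ii).

Extend by zero to $\bY$. Then $\cH_{c_n}w_n\to0$ in $H^{-1}(\bY)$. Also $w_n$ and $Q(c_n,w_n)$ tend to zero weakly in $L^2$, hence strongly in $H^{-1}$. So $Dw_n\to0$ in $H^{-1}(\bY)$. Write $b_n=a_n+d\eta_n$ on $\bY$, with $d^*a_n=0$ and $\eta_n$ orthogonal to $\ker d$. By (E4), $\phi_n\to0$ and $a_n\to0$ in $L^2$.

Now $\eta_n\to0$ weakly in $H^1$, hence strongly in $L^2$, and $d\eta_n=-a_n$ on $Y$. So $\eta_n|_Y\to0$ in $H^1(Y)$, and these restrictions have extensions $\tilde\eta_n\to0$ in $H^1(\bY)$. Since $\eta_n-\tilde\eta_n\in H^1_0(Y')$ and $d^*b_n=0$ inside $Y'$,
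\[
\|b_n\|_{Y'}^2=\ip{b_n}{a_n+d\tilde\eta_n}_{Y'}\to0 .
\]
This contradicts $\|w_n\|_{Y'}=1$.
\end{proof}

\subsection{Lifting Paths}

Let $\theta<1/2$ be the exponent in (E5), and put $\alpha=\beta\theta$.

\begin{Prop}\label{PropLift}
Let $I$ be a compact interval, and let $u:I\to\bL$ satisfy $\|u\|_{C^\beta(I\times\Sigma)}\le M$. There are $R=R(M,|I|)$ and a path $c:I\to\cM_R$ such that
\[
rc(t)=u(t),\qquad \|c(t')-c(t)\|_{C^0}\le R\,|t'-t|^\alpha\qquad(t,t'\in I).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{LemHolder}, each $u(t)$ has a lift in some $\cM_{R_0}$. Let $\Gamma_0$ be the finite set of $g\in\Gamma$ with $\|g^{-1}dg\|_{C^0}\le2R_0$. Choose $R_1$ so that $\Gamma_0$ maps $\cM_{R_0}$ into $\cM_{R_1}$.

Let $\eps>0$. If $c,c'\in\cM_{R_0}$ have sufficiently $C^0$-close boundary values, then $\|g^*c'-c\|_{C^0}\le\eps$ for some $g\in\Gamma_0$. This follows from Lemma \ref{LemUC}(i) and the compactness of $\cM_{R_0}$. So there is $\ell=\ell(M,\eps)>0$ such that, on every interval $J\subset I$ of length at most $\ell$, the path $u$ has a lift $c:J\to\cM_{R_1}$ whose image has diameter at most $2\eps$ in $C^0$.

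For $t,t'\in J$ put $w=c(t')-c(t)$. By \eqref{twopoint},
\[
\ip{w}{\cH_{c(t)}v}_{Y'}=\omega(rw,rv)-\ip{Q(w,w)}{v}_{Y'} .
\]
Lemma \ref{LemL2} gives $\|w\|_{Y'}\le C(\|rw\|_{C^0}+\eps\|w\|_{Y'})$, with $C$ depending only on $R_1$. Fix $\eps$ with $C\eps\le1/2$. Then $\|w\|_{Y'}\le C|t'-t|^\beta$, and (E5) gives $\|w\|_{C^0}\le C|t'-t|^\alpha$.

Divide $I$ into a bounded number of such intervals. At a common endpoint, the two lifts differ by an element of $\Gamma$, by Lemma \ref{LemUC}(i). This element lies in a finite set determined by $R_1$. Matching the lifts one after another gives the required path.
\end{proof}

\section{Linear Estimates}\label{SecLinear}

For $h>0$ write $\delta w(t)=w(t+h)-w(t)$. The following estimate is the heart of the proof. It requires no gauge condition on $Y$.

\begin{Prop}\label{PropLin}
Let $c$ be a configuration on $\bY$ with $\|c\|_{L^\infty}\le R$ and $c|_{Y'}\in\cM_R$. Let $w=(b,\phi)$ and $G$ be compactly supported elements of $L^2(\R\times\bY)$ such that
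\[
\chi\,\partial_tw+\cH_cw=G
\]
as distributions, and $d^*b(t)=0$ inside $Y'$ for almost every $t$. Then, for all $h>0$,
\begin{equation}\label{lin}
\|w\|_{\R\times\bY}+h^{-1/2}\|\delta w\|_{\R\times Y}\le C(R)\big(\|G\|_{\R\times\bY}+\|w\|_{\R\times Y}\big).
\end{equation}
\end{Prop}

\begin{proof}
Complexify the real vector bundle in which $w$ takes values, and take the Fourier transform in $t$. For each $\tau\in\R$,
\begin{equation}\label{FT}
i\tau\chi\hat w+\cH_c\hat w=\hat G\qquad\text{on }\bY .
\end{equation}
Both $\hat w$ and $D\hat w$ lie in $L^2(\bY)$, so the Hermitian product of $\cH_c\hat w$ with $\hat w$ is real, by (E4). Pairing \eqref{FT} with $\hat w$ and taking imaginary parts gives
\begin{equation}\label{Im}
|\tau|\,\|\hat w\|_Y^2\le\|\hat G\|_\bY\,\|\hat w\|_\bY .
\end{equation}

It remains to control $\hat w$ on $Y'$. Let $\|v\|_{H^1(Y')}\le1$, and extend $v$ by a fixed bounded extension operator to a section supported in the union of $Y'$ and a collar. Let $s$ be the distance to $Y'$, and put $\Lambda=1+|\tau|$ and $\tilde v=e^{-\Lambda s}v$. By the trace theorem, the $L^2$ norms of $v$ on the level surfaces of $s$ in the collar are uniformly bounded. Hence
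\[
\|\tilde v\|_Y\le C\Lambda^{-1/2},\qquad \|\tilde v\|_{H^1(Y)}\le C\Lambda^{1/2}.
\]
Testing \eqref{FT} against $\tilde v$ gives
\[
|\ip{\hat w}{\cH_cv}_{Y'}|
=\big|\ip{\hat G}{\tilde v}_\bY-i\tau\ip{\hat w}{\tilde v}_Y-\ip{\hat w}{\cH_c\tilde v}_Y\big|
\le C\big(\|\hat G\|_\bY+\Lambda^{1/2}\|\hat w\|_Y\big).
\]
By Lemma \ref{LemL2}, applied to real and imaginary parts, $\|\hat w\|_{Y'}$ obeys the same bound. Together with \eqref{Im}, this yields
\[
\|\hat w\|_\bY^2+|\tau|\,\|\hat w\|_Y^2\le C\big(\|\hat G\|_\bY^2+\|\hat w\|_Y^2+\|\hat G\|_\bY\|\hat w\|_\bY\big).
\]
Absorb the factor $\|\hat w\|_\bY$ on the right and integrate in $\tau$. Since $|e^{ih\tau}-1|^2\le2h|\tau|$, Plancherel's theorem gives \eqref{lin}.
\end{proof}

For regularity in space, let $\mathcal V^j=H^j(Y)\oplus H^j(Y')$ be the space of $L^2$ sections on $\bY$ that are $H^j$ on each side of $\Sigma$.

\begin{Lemma}\label{LemSlice}
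Let $j\ge0$, and let $w=(b,\phi)\in L^2(\bY)$ satisfy $Dw\in\mathcal V^j$ as a distribution on $\bY$. Suppose that $d^*b=0$ inside $Y'$, and that for some $\sigma\in H^j(Y)$ we have $\ip{b}{d\eta}_Y=\ip{\sigma}{\eta}_Y$ for all $\eta\in C^\infty(Y;i\R)$. Then
\[
\|w\|_{\mathcal V^{j+1}}\le C_j\big(\|Dw\|_{\mathcal V^j}+\|\sigma\|_{H^j(Y)}+\|w\|_\bY\big).
\]
\end{Lemma}

\begin{proof}
On $Y$, apply (E1) with vanishing normal part. Extend $b|_Y$ to a form $\tilde b\in H^{j+1}(\bY)$. Then $b-\tilde b$ vanishes on $Y$ and has exterior derivative in $L^2(\bY)$. So (E1), with vanishing tangential part, applies to $b-\tilde b$ on $Y'$.

By (E4), $\phi\in H^1(\bY)$, and $\phi$ is locally $H^{j+1}$ away from $\Sigma$. In a chart where $\Sigma$ is a coordinate plane, the tangential derivatives of $D\phi$ of order at most $j$ are in $L^2$ across $\Sigma$. Tangential difference quotients and (E4) then show that the tangential derivatives of $\phi$ of order at most $j$ are in $H^1$. On each side, the normal derivative of $\phi$ is expressed by $D\phi$, $\phi$ and its tangential derivatives. This bounds the remaining derivatives, by induction on the number of normal ones.
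\end{proof}

\section{Proofs of the Main Theorems}\label{SecMain}

In this section, a \emph{solution} is a $W^{1,p}_\loc$ solution of \eqref{SW4} and \eqref{BCw} on $\R\times Y$. It is \emph{normalized} if
\[
\xi=0,\qquad \ip{b(0)}{d\eta}_Y=0\quad\text{for all }\eta\in C^\infty(Y;i\R).
\]
This gauge is global in time, so no patching will be needed. Define the gauge-invariant functions
\[
\kappa=i\,\mathrm{Re}(\partial_t\phi+\xi\phi,\ i\phi),\qquad \sigma(t)=\int_0^t\kappa(t')\,dt' .
\]

\begin{Lemma}\label{LemGauge}
Every solution is taken to a normalized solution by some $e^f$ with $f\in W^{2,p}_\loc(\R\times Y;i\R)$. A normalized solution satisfies
\begin{equation}\label{Gauss}
\ip{b(t)}{d\eta}_Y=\ip{\sigma(t)}{\eta}_Y\qquad\text{for all }t\in\R,\ \eta\in C^\infty(Y;i\R).
\end{equation}
\end{Lemma}

\begin{proof}
For a smooth configuration $x$ on $Y$ we have
\[
\ip{SW_3(x)}{(-d\eta,\eta\phi)}_Y=\pm\int_\Sigma\eta\,\big(\tfrac12F_{B^t}+*q(\phi)\big).
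\]
Indeed, the Bianchi identity and the symmetry of $D_B$ make the left side vanish when $\eta$ is supported in the interior. In general, the only boundary term comes from integrating $d\eta$ by parts. The right side depends only on $rx$. After an integration by parts on $\Sigma$, it is continuous in the $C^0$ norm of $rx$. It vanishes on $\cL$ by the curvature equation on $Y'$, and hence on $\bL$. By density, the formula holds for $x\in W^{1,p}(Y)$, and so for almost every slice of a solution. With $E=\partial_tb-d\xi$, equation \eqref{SW4} now gives
\begin{equation}\label{GaussE}
\ip{E(t)}{d\eta}_Y=\ip{\kappa(t)}{\eta}_Y\qquad\text{for almost every }t .
\end{equation}

Choose $f_0\in H^1(Y;i\R)$ with $b(0)-df_0$ orthogonal to all exact forms, and put $f(t)=f_0+\int_0^t\xi$. Then $\partial_t(b-df)=E$. Integrating \eqref{GaussE} gives
\[
\ip{b(t)-df(t)}{d\eta}_Y=\ip{\sigma(t)}{\eta}_Y .
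\]
This is a Neumann problem for $f(t)$. Since $\phi$ is continuous, $\sigma\in C^0(\R;L^p(Y))$, and (E2) gives $f\in L^p_\loc(\R;W^{2,p}(Y))$. Also $\partial_tf=\xi\in W^{1,p}_\loc$. Hence $f\in W^{2,p}_\loc$. The transformed configuration is in $W^{1,p}_\loc$, is normalized, and solves \eqref{SW4}. For a solution that is already normalized we may take $f=0$, which proves \eqref{Gauss}.

It remains to check \eqref{BCw}. Smooth functions on $\Sigma$ extend over $Y'$, so their exponentials preserve $\cL$. By the Sobolev embedding $W^{2,p}\subset C^{1,\beta}$ in dimension four, $f(t)|_\Sigma$ is a $C^{1,\beta}$ limit of smooth functions. Its exponential therefore preserves $\bL$.
\end{proof}

\begin{Theorem}\label{ThmMain}
Let $T>0$ and $I=[-T-1,T+1]$. A normalized solution $x$ with $\|x\|_{W^{1,p}(I\times Y)}\le M$ is smooth on $[-T,T]\times Y$, and for every $k$,
\[
\|x\|_{C^k([-T,T]\times Y)}\le C(k,T,M).
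\]
\end{Theorem}

\begin{proof}
All constants below depend on $x$ only through $M$. Write $I^\circ$ for the interior of $I$.

\medskip\noindent\textit{Step One: Filling in the slices.}
By the Sobolev embedding, $x$ is bounded in $C^\beta(I\times Y)$. Use Proposition \ref{PropLift} to extend each $x(t)$ over $Y'$, and keep the name $x$ for the result. For some $R=R(T,M)$ and all $t,t'\in I$,
\begin{equation}\label{Hol}
x(t)|_{Y'}\in\cM_R,\qquad \|x(t)\|_{C^\gamma(Y)}\le R,\qquad \|x(t')-x(t)\|_{L^\infty(\bY)}\le R|t'-t|^\alpha .
\end{equation}
Test \eqref{SW4} against a smooth section on $\bY$, apply \eqref{Green} on $Y$, and add \eqref{weak}. The boundary terms cancel, leaving
\begin{equation}\label{main}
\chi\,\partial_tx+Dx+Q(x,x)+SW_3(0)=0\qquad\text{on }I^\circ\times\bY .
\end{equation}

\medskip\noindent\textit{Step Two: Doubling the order of differences.}
For a compact interval $J\subset I^\circ$, an integer $k\ge1$ and small $h>0$, set
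\[
e_k(J)=\|\delta^kx\|_{J\times\bY}+h^{-1/2}\|\delta^{k+1}x\|_{J\times Y}.
\]
We have $e_1(J)\le C$, because $x$ is bounded and $\partial_tx\in L^2(I\times Y)$. We claim that if $J$ lies in the interior of a compact interval $J'\subset I^\circ$, then for small $h$,
\begin{equation}\label{double}
e_{2k}(J)\le Ch^\alpha e_k(J').
\end{equation}
The constant and the range of $h$ may depend on $k$, $J$ and $J'$.

By subdividing, we may assume that $J$ has length at most $\eps$, where $\eps=\eps(R)$ is chosen below. Fix $t_0\in J$ and put $c=x(t_0)$. Let $\zeta(t)$ be a cutoff function equal to $1$ near $J$, supported in the interior of $J'$ and within $2\eps$ of $t_0$. Put $K=2k$ and $x_l(t)=x(t+lh)$. The discrete Leibniz rule is
\[
\delta^KQ(x,x)=\sum_{l=0}^K\binom Kl Q(\delta^lx,\delta^{K-l}x_l).
\]
So \eqref{main} shows that $w=\zeta\,\delta^Kx$ satisfies
\begin{equation}\label{weq}
\chi\,\partial_tw+\cH_cw
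=Q(2c-x-x_K,\,w)+\chi\zeta'\delta^Kx-\zeta\sum_{0<l<K}\binom Kl Q(\delta^lx,\delta^{K-l}x_l).
\end{equation}
The $1$-form part of $w$ is coclosed inside $Y'$, so Proposition \ref{PropLin} applies. We estimate the terms on the right of \eqref{lin}.
\begin{itemize}
\item If $Kh\le\eps$, the first term on the right of \eqref{weq} has $L^2$ norm at most $C(R)\eps^\alpha\|w\|_{\R\times\bY}$, by \eqref{Hol}. Choose $\eps$ so that it is absorbed by the left side of \eqref{lin}.
\item Since $K\ge k+1$, both $\|\zeta'\delta^Kx\|_{\R\times Y}$ and $\|w\|_{\R\times Y}$ are at most $C\|\delta^{k+1}x\|_{J'\times Y}\le Ch^{1/2}e_k(J')$.
\item In each term of the sum, one of $l$ and $K-l$ is at least $k$, and the other is at least $1$. The first factor is at most $Ce_k(J')$ in $L^2$, and the second is at most $Ch^\alpha$ in $L^\infty$.
\end{itemize}
For small $h$ we have $w=\delta^Kx$ and $\delta w=\delta^{K+1}x$ on $J$. As $\alpha<1/2$, this proves \eqref{double}. By induction, for every $n$ and every compact $J\subset I^\circ$,
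\begin{equation}\label{decay}
\|\delta^{2^n}x\|_{J\times\bY}\le C h^{n\alpha}\qquad\text{for small }h .
\end{equation}

\medskip\noindent\textit{Step Three: Smoothness in time.}
Let $\zeta\in C^\infty_c(I^\circ)$ and $K=2^n+n$. In the Leibniz expansion of $\delta^K(\zeta x)$, each term has at least $n$ differences on $\zeta$ or at least $2^n$ differences on $x$. So \eqref{decay} gives $\|\delta^K(\zeta x)\|_{\R\times\bY}\le Ch^{n\alpha}$. For $h=\pi/|\tau|$, the operator $\delta^K$ multiplies the Fourier transform at $\tau$ by $(-2)^K$. Since the supports are bounded in time, it follows that for every $n$,
\[
\|\widehat{\zeta x}(\tau)\|_\bY\le C_n(1+|\tau|)^{-n\alpha}.
\]
By \eqref{Hol}, $\widehat{\zeta x}(\tau)$ is also bounded in $C^\gamma$ on $Y$ and on $Y'$. By (E5), its supremum norm decays faster than every power of $\tau$. Hence $x\in C^\infty(I^\circ;L^\infty(\bY))$, with bounds on compact subintervals.

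\medskip\noindent\textit{Step Four: Smoothness in space.}
In dimension three, $X_j=\mathcal V^j\cap L^\infty$ is closed under pointwise products for every $j\ge0$. We show by induction that $x\in C^\infty(I^\circ;X_j)$, with bounds on compact subintervals. Step Three is the case $j=0$.

Assume the statement for $j$. Then $Dx\in C^\infty(I^\circ;\mathcal V^j)$ by \eqref{main}. Also $\kappa=i\,\mathrm{Re}(\partial_t\phi,i\phi)$, and therefore $\sigma$, lies in $C^\infty(I^\circ;H^j(Y))$. By \eqref{Gauss}, Lemma \ref{LemSlice} applies to $x(t)$, to its time derivatives, and to their differences. It gives $x\in C^\infty(I^\circ;X_{j+1})$. The theorem now follows from the Sobolev embedding on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Normalize the solution by Lemma \ref{LemGauge}, and apply Theorem \ref{ThmMain} for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Normalize each solution by Lemma \ref{LemGauge}. Let $\pi$ be the orthogonal projection to $\habs(Y)$. Consider the time-independent gauge transformations $g$ with $g^{-1}dg\in\habs(Y)$. They preserve the normalization, and they preserve $\bL$ by full gauge invariance. The forms $g^{-1}dg$ make up a full lattice in $\habs(Y)$. So we may assume that $\pi b_n(0)$ is bounded.

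Fix a compact interval $I$ containing $0$. The hypotheses are gauge-invariant, and they bound $\partial_tb_n$ and $db_n$ in $L^p(I\times Y)$. In particular, $\pi b_n(t)$ is bounded on $I$. By Kato's inequality, $|\Phi_n|$ is bounded in $W^{1,p}(I\times Y)$, hence in $L^\infty$. So $\kappa_n$ and $\sigma_n$ are bounded in $L^p(I\times Y)$. By \eqref{Gauss} and (E1), for almost every $t$,
\[
\|b_n(t)\|_{W^{1,p}(Y)}\le C\big(\|db_n(t)\|_{L^p(Y)}+\|\sigma_n(t)\|_{L^p(Y)}+\|\pi b_n(t)\|_Y\big).
\]
Thus $b_n$ is bounded in $W^{1,p}(I\times Y)$. The bound on $\nabla_{A_n}\Phi_n$ now bounds $\Phi_n$ in $W^{1,p}(I\times Y)$ as well. Theorem \ref{ThmMain} gives uniform $C^k$ bounds on every compact set. The Arzel\`a-Ascoli theorem and a diagonal argument finish the proof.
\end{proof}

\begin{Rem}\label{RemPeriodic}
Both theorems also hold on $(\R/\Z)\times Y$. Lift a solution to $\R\times Y$, and let $f$ be as in Lemma \ref{LemGauge}. The function $f_1=f(t+1)-f(t)=\int_0^1\xi\,dt$ does not depend on $t$. In terms of the normalized solution, $df_1=b(0)-b(1)$, so $f_1$ is smooth. Then $f-tf_1$ is periodic and can replace $f$ in Theorem A. For Theorem B, first subtract from $f_1$ an element of $2\pi i\Z$ on each component of $Y$, so that it is bounded in $C^\infty$ along the sequence. The map $e^{f-tf_1}$ remains periodic.
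\end{Rem}

\begin{Rem}\label{RemMetric}
A footnote in \cite{N2} allows the metric to be smooth on $Y$ and on $Y'$ but only continuous across $\Sigma$, as happens for a double. The proof covers this case. Glue along normal collars. The metric and the principal coefficients of $D$ are then Lipschitz, and all coefficients are smooth up to $\Sigma$ from each side. Section \ref{SecPaths} concerns $Y'$ alone, so there we may use any smooth extension of its metric to $\bY$. Elsewhere we work across $\Sigma$ only through \eqref{Green}, tangential difference quotients, and the graph norm and $H^1$ statements in (E4). All of these remain valid.
\end{Rem}

\appendix

\section{Standard Elliptic Estimates}\label{AppE}

Here $N$ denotes $Y$ or $Y'$.

\begin{description}
\item[(E1)] \emph{Hodge theory} \cite[Chapter 7]{Mo}, \cite{Sc}. Let $\habs(N)$ and $\hrel(N)$ be the spaces of smooth, closed and coclosed imaginary $1$-forms whose normal, respectively tangential, part vanishes on $\Sigma$. They represent $H^1(N;i\R)$ and $H^1(N,\Sigma;i\R)$.

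Let $b\in L^2(N)$ have $db,d^*b\in H^j(N)$, where $j\ge0$. Suppose that either its normal part vanishes weakly, meaning that $\ip{b}{d\eta}_N=\ip{d^*b}{\eta}_N$ for all $\eta\in C^\infty(N;i\R)$, or its tangential part vanishes weakly, meaning that its extension by zero has exterior derivative in $L^2(\bY)$. Let $\pi$ be the projection to $\habs$ or $\hrel$, respectively. Then $b\in H^{j+1}(N)$, it satisfies the boundary condition in the sense of traces, and
\[
\|b\|_{H^{j+1}}\le C(\|db\|_{H^j}+\|d^*b\|_{H^j}+\|\pi b\|_N).
\]
If $b\in W^{1,p}(N)$, then also $\|b\|_{W^{1,p}}\le C(\|db\|_{L^p}+\|d^*b\|_{L^p}+\|\pi b\|_N)$.

\item[(E2)] \emph{The Neumann problem} \cite[Part I]{WeU}. Suppose that $b\in W^{1,p}(N)$, $\sigma\in L^p(N)$ and $f\in H^1(N)$ satisfy $\ip{b-df}{d\eta}_N=\ip{\sigma}{\eta}_N$ for all smooth $\eta$. Then
\[
\|f\|_{W^{2,p}}\le C(\|b\|_{W^{1,p}}+\|\sigma\|_{L^p}+\|f\|_N),
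\]
and $f$ is smooth if $b$ and $\sigma$ are.

\item[(E3)] \emph{H\"older estimates for scalar equations} \cite[Theorems 8.24, 8.29 and 8.33]{GT}.

(a) A smooth harmonic function on $N$ satisfies $\|\eta\|_{C^{1,\beta}(N)}\le C\|\eta\|_{C^{1,\beta}(\Sigma)}$.

(b) There is $\gamma\in(0,\beta]$ with the following property. Let $\varphi$ be a smooth solution of $d^*d\varphi=d^*F+G$ on a ball or half-ball $U$ from a fixed finite atlas of $N$. On each smaller concentric ball or half-ball,
\[
\|\varphi\|_{C^\gamma}\le C\big(\|\varphi\|_{L^\infty(U)}+\|F\|_{L^\infty(U)}+\|G\|_{L^\infty(U)}+\|\varphi\|_{C^\beta(U\cap\Sigma)}\big).
\]

\item[(E4)] \emph{First order operators on a closed manifold} \cite[Sections 17.1 and 19.5]{Ho}. If $w$ and $Dw$ lie in $L^2(\bY)$, then $w$ is a limit of smooth sections in the graph norm of $D$ (Friedrichs' lemma). If $P$ is the Dirac operator or $d+d^*$, and $u,Pu\in H^j(\bY)$ with $j\ge-1$, then
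\[
\|u\|_{H^{j+1}}\le C(\|Pu\|_{H^j}+\|u\|_{H^j}).
\]
The first statement, and the second for $j=0$, require only Lipschitz principal coefficients and bounded lower order coefficients.

\item[(E5)] \emph{Interpolation.} With $\theta=2\gamma/(2\gamma+3)$, we have $\|u\|_{C^0(N)}\le C\|u\|_N^{\theta}\,\|u\|_{C^\gamma(N)}^{1-\theta}$. Indeed, $|u|\ge\frac12\|u\|_{C^0}$ on a ball in $N$ of radius comparable to $(\|u\|_{C^0}/\|u\|_{C^\gamma})^{1/\gamma}$.
\end{description}

\section{Unique Continuation on a Tube}\label{AppC}

\begin{Lemma}\label{LemTube}
Let $S$ be a closed surface, and let $S\times(-\ell_0,\ell)$ carry a smooth metric $ds^2+g_s$. Let $w=(b,\phi)\in L^2_\loc$ vanish for $s<0$ and satisfy $b(\partial_s)=0$. Suppose that $db$ and $D\phi$ lie in $L^2_\loc$, and that $|db|+|D\phi|\le C|w|$ on each compact subset. Then $w=0$.
\end{Lemma}

\begin{proof}
We work on a compact range of $s$. Identify the spinor bundles on the slices by parallel transport, and use a fixed $L^2(S)$ inner product, with norm $\|\cdot\|$. Up to terms of order zero, $\rho(ds)^{-1}D=\partial_s+L$, where $L=L(s)$ is a smooth family of symmetric first order elliptic operators on $S$. Let $L$ act as zero on $1$-forms. Since $\partial_sb=\iota_{\partial_s}db$, the hypotheses give $\|(\partial_s+L)w\|\le C\|w\|$. They also give $\phi\in H^1_\loc$, by (E4). Ellipticity on $S$ gives $\|L'v\|\le C_0(\|Lv\|+\|v\|)$, where a prime denotes $\partial_s$.

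Put $\mu=C_0+1$ and $\psi=e^{-\mu s}$. For $z$ smooth and compactly supported, and $\lambda>0$, let $v=e^{\lambda\psi}z$ and $P=L+\lambda\mu\psi$. Then $e^{\lambda\psi}(\partial_s+L)z=v'+Pv$. Integration by parts gives
\[
\int\|v'+Pv\|^2\,ds=\int\Big(\|v'\|^2+\|Pv\|^2+\lambda\mu^2\psi\|v\|^2-\ip{L'v}{v}\Big)\,ds .
\]
Moreover,
\[
|\ip{L'v}{v}|\le C_0\big(\|Pv\|+(\lambda\mu\psi+1)\|v\|\big)\|v\|
\le\|Pv\|^2+(C_0\lambda\mu\psi+C)\|v\|^2 .
\]
So for large $\lambda$,
\[
\lambda\int e^{2\lambda\psi}\|z\|^2\,ds\le C\int e^{2\lambda\psi}\|(\partial_s+L)z\|^2\,ds .
\]

By mollification, this applies to $z=\zeta(s)w$, where $\zeta=1$ for $s\le\ell'<\ell$ and $\zeta=0$ near $\ell$. We have $\|(\partial_s+L)z\|\le C\|z\|+|\zeta'|\,\|w\|$. The first term is absorbed for large $\lambda$. The second is supported where $\psi\le\psi(\ell')$, while $\psi\ge\psi(\ell')$ for $s\le\ell'$. Hence $\lambda\int_{s\le\ell'}\|w\|^2\,ds$ stays bounded as $\lambda\to\infty$. So $w=0$ for $s\le\ell'$, and $\ell'<\ell$ was arbitrary.
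\end{proof}

\end{document}
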